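\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraicity of metaplectic $L$-values without holomorphic projection}
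\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Mercuri proved a reciprocity law for the special values of the standard $L$-function of a Siegel cusp form of degree $n$ and half-integral weight $k$, by means of holomorphic projection and the rationality of Klingen Eisenstein series. We give a short proof that needs neither. Their place is taken by the symmetry of the doubling kernel in its two variables. The proof also removes the hypothesis $k>2n$ and the auxiliary field of Hecke eigenvalues from the statement.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's conjecture predicts how the automorphisms of $\C$ permute the critical values of a motivic $L$-function, once these are divided by a period. A Siegel modular form of half-integral weight lives on a covering group, outside the usual theory of Shimura varieties, and yet its standard $L$-function obeys a law of the same kind.

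Shimura showed in \cite[Theorem 28.8]{Sh00} that the normalised values are algebraic, and Bouganis \cite{Boug} determined their field of definition under conditions on the characters. Mercuri, extending the Rankin--Selberg argument of Sturm \cite{St}, removed these conditions in \cite[Theorem 7.7]{Mer}. His theorem assumes $k>2n$ and concerns the automorphisms that fix an auxiliary field $\mathscr{L}$. We prove that
\[
\frac{L_\psi(m,f,\chi)}{(2\pi i)^{n(m-m_0)}\,G(\chi)^n\,L_\psi(m_0,f,\one)}
\]
is equivariant under all of $\Aut(\C)$. Here $\chi$ is any Dirichlet character, $m$ is any of the special points, and $m_0$ is the largest untwisted special point, which we assume to exceed $\frac{3n}{2}+1$. This is Theorem \ref{main}. Mercuri's theorem follows as Corollary \ref{mercuri}, with two slips in its normalising constant corrected (Remark \ref{slips}).

The obstacle in such proofs is that the $L$-value is an inner product of $f$ with a form that is neither holomorphic nor cuspidal. The usual remedy is to project that form onto the holomorphic cusp forms and to prove that the projection commutes with $\Aut(\C)$. In \cite{Mer} this takes two projection theorems with their growth estimates, a comparison of Hecke operators under the Siegel operator, and a metaplectic version of Harris' theorem \cite{Harr} on Klingen Eisenstein series. Another remedy, in integral weight, is to arrange that the form is cuspidal \cite{Garr92,PSS}.

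We do neither. We use a rational kernel $K(z,w)$ that can be unfolded against a cusp form in either variable. Conjugating ``integration against $f$'' by an automorphism of $\C$ gives a linear functional about which we know nothing. Unfolding in the other variable shows that only its restriction to cusp forms matters, and on cusp forms every functional is an inner product. This is Lemma \ref{key}, and it replaces all of the steps just listed.

Section \ref{eis} proves the reciprocity law for a Siegel Eisenstein series from its positive definite Fourier coefficients alone. Section \ref{int} constructs $K$ and proves the integral expression in full. Section \ref{values} deduces the theorem, and Section \ref{inner} is a complement on Petersson products. The substantial results that we quote are Shimura's foundational ones on Hecke operators, nearly holomorphic forms and Siegel Eisenstein series, on which the earlier proofs also rest. We do not use the Rankin--Selberg identity, or any result of \cite{Boug} or \cite{Mer}.

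The doubling method is due to Garrett \cite{Garr84}, B\"ocherer \cite{Boe}, and Piatetski-Shapiro and Rallis \cite{GPSR}; Shimura developed it for half-integral weight in \cite{Sh95}. Our kernel, with its twist in the off-diagonal block, is modelled on that of B\"ocherer and Schmidt \cite{BS}, and the unfolding follows these sources. Lemma \ref{singular} adapts the classical theory of singular forms \cite{Fr}. Horinaga and Kakuhama \cite{HK} use that theory for the same purpose with holomorphic Eisenstein series of integral weight. We have not found Lemma \ref{key} in the literature.

\section{Modular forms of half-integral weight}\label{forms}

Write $|x|=\det(x)$, $\|x\|=|\det(x)|$ and $e(x)=e^{2\pi ix}$. Let $S_l(A)$ be the set of symmetric $l\times l$ matrices with entries in $A$, and put $\Gamma_l(a)=\pi^{l(l-1)/4}\prod_{j=0}^{l-1}\Gamma(a-\frac j2)$. For $Z=X+iY$ in the Siegel half-space $\HH_l$, powers of $|-iZ|$ are defined by the logarithm that is real when $X=0$. Let $\partial=(\frac{1+\delta_{ij}}{2}\frac{\partial}{\partial Z_{ij}})$. Cayley's identity \cite[Theorem 2.2]{CSS} says that, for index sets $I,J$ of size $j$,
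\begin{equation}\label{cayley}
|\partial_{IJ}|\,|Z|^a=\beta_j(a)\,|Z|^a\,|(Z^{-1})_{IJ}|,\qquad \beta_j(a):=a(a+\tfrac12)\cdots(a+\tfrac{j-1}{2}).
\end{equation}

Characters are Dirichlet characters, possibly imprimitive. The character $\one$ modulo $1$ has $\one(0)=1$, and $G(\chi)$ is the Gauss sum of the primitive character attached to $\chi$. If $\sigma\in\Aut(\C)$ sends $e(1/N)$ to $e(t/N)$ and the modulus of $\chi$ divides $N$, then
\begin{equation}\label{gauss}
G(\chi)^\sigma=\chi^\sigma(t)^{-1}G(\chi^\sigma).
\end{equation}
A quantity depending on forms and characters is \emph{equivariant} if applying any $\sigma\in\Aut(\C)$ to it has the same effect as applying $\sigma$ to those forms and characters.

Let $k\in\frac12+\Z$ and $[k]=k-\frac12$. The theta group $\Gamma^\theta$ consists of the $\gamma=\left(\begin{smallmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{smallmatrix}\right)\in Sp_l(\Z)$ for which $a_\gamma b_\gamma^T$ and $c_\gamma d_\gamma^T$ have even diagonal. It contains $\iota=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. With $\theta(Z)=\sum_{x\in\Z^l}e(x^TZx/2)$, the function $h_\gamma(Z)=\theta(\gamma Z)/\theta(Z)$ is a root of unity times $|c_\gamma Z+d_\gamma|^{1/2}$, and we put
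\[
(F\|_k\gamma)(Z)=h_\gamma(Z)^{-1}|c_\gamma Z+d_\gamma|^{-[k]}F(\gamma Z).
\]

Let $\cN_k^l$ be the space of nearly holomorphic modular forms of weight $k$ and all levels. These are the polynomials in $Y^{-1}$, with holomorphic coefficients, that are invariant under a congruence subgroup and slowly increasing. They have expansions
\begin{equation}\label{expansion}
F(Z)=\sum_{\tau\geq0}P_\tau\big((\pi Y)^{-1}\big)e(\tr(\tau Z))
\end{equation}
with polynomials $P_\tau$. By \cite[\S14]{Sh00}, those of given level and bounded degree in $Y^{-1}$ form a finite-dimensional space, and applying $\sigma$ to the coefficients of the $P_\tau$ gives an element $F^\sigma\in\cN^l_k$.

For positive even integers $B$ and $C$, let $\Gamma[B,C]\leq\Gamma^\theta$ be defined by $b_\gamma\equiv0\pmod B$ and $c_\gamma\equiv0\pmod C$. In degree $n$ we put
\[
\Gamma=\Gamma[B,C],\qquad\Gamma'=\Gamma[C,B],\qquad N=BC,
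\]
so that $\mathfrak{b}^{-1}=B\Z$ and $\mathfrak{c}=N\Z$ in the notation of \cite{Sh95,Mer}. For $\psi$ modulo $N$, let $\cS_k(\Gamma,\psi)$ be the space of holomorphic cusp forms with $g\|_k\gamma=\psi(|d_\gamma|)g$ for $\gamma\in\Gamma$. It is carried to $\cS_k(\Gamma,\psi^\sigma)$ by $\sigma$. The Petersson product is
\[
\langle F,g\rangle=\Vol(\Gamma\backslash\HH_n)^{-1}\int_{\Gamma\backslash\HH_n}F(z)\overline{g(z)}\,|y|^k\,d^\times z,\qquad d^\times z=|y|^{-n-1}dx\,dy.
\]
If $\rho$ denotes complex conjugation, then
\begin{equation}\label{star}
g^*(w):=|-iw|^{-k}\,\overline{g(\bar w^{-1})}=i^{n[k]}(g^\rho\|_k\iota)(w)
\end{equation}
defines an antilinear isometry of $\cS_k(\Gamma,\psi)$ onto $\cS_k(\Gamma',\psi)$, and $g^{**}=g$.

Let $q$ run over the matrices $\diag[q_1,\dots,q_n]$ with positive integers $q_1\mid\dots\mid q_n$, and put $\alpha_q=\diag[q^{-1},q]$. Writing $\Gamma\alpha_q\Gamma=\bigsqcup_\gamma\Gamma\alpha_q\gamma$ with $\gamma\in\Gamma$, define an operator on $\cS_k(\Gamma,\psi)$ by
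\[
T_qg=\sum_\gamma\psi(|a_\gamma|)\,\big(|q|^{-k}g(q^{-1}zq^{-1})\big)\big\|_k\gamma .
\]
This is $\psi^{\mathfrak c}(|q|)T_{q,\psi}$ in the notation of \cite{Mer}. An \emph{eigenform} is a non-zero common eigenvector of the operators $T(a)=\sum_{|q|=a}T_q$. For $\Re(s)$ large put
\[
\Lambda_\eta(s)=\prod_{j=1}^nL(2s-2j+1,\eta^2),\qquad \bL(s,\chi)=\Lambda_{\psi\chi}(s)\sum_{a\geq1}\chi(a)a^{-s}T(a).
\]

\begin{theorem}[Shimura]\label{hecke}
The $T(a)$ commute. If $f$ is an eigenform with eigenvalues $\lambda_f(a)$, then the following hold.
\begin{enumerate}[(i)]
\item $\bL(s,\chi)f=L_\psi(s,f,\chi)f$, where, in terms of the Satake parameters of $f$,
\[
L_\psi(s,f,\chi)^{-1}=\prod_{p\mid N}\prod_{j=1}^n\big(1-\lambda_{p,j}\chi(p)p^{n-s}\big)\prod_{p\nmid N}\prod_{j=1}^n\prod_{\pm}\big(1-\lambda_{p,j}^{\pm1}(\psi\chi)(p)p^{n-s}\big).
\]
\item Each $f^\sigma$ is an eigenform, and $a^{1/2}\lambda_f(a)$ is equivariant.
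\item $L_\psi(s,f,\chi)\neq0$ for $\Re(s)>\frac{3n}2+1$.
\end{enumerate}
\end{theorem}

See \cite[\S\S4--5]{Sh95} for the commutativity and (i), \cite[Lemma 23.14]{Sh00} for (ii), and \cite[Theorem A]{Sh96} for (iii).

From now on $k>\frac{3n}2+1$. Define $\eps,\mu\in\{0,1\}$ by $\psi(-1)=(-1)^{[k]+\eps}$ and $(\psi\chi)(-1)=(-1)^{[k]+\mu}$. The special points and their normalising factors are
\begin{align*}
\Omega_\chi&=\{k-\mu-2r\mid r\in\Z,\ 0\leq r\leq k-\mu-n-\tfrac12\},\\
\varpi(m,\chi)&=\pi^{n(k+m-n)}\,i^{n\mu}\,G(\chi)^n.
\end{align*}
Since $2k-1$ is even, $\Omega_\chi$ is the set $\Omega_{n,k}^-\cup\Omega_{n,k}^+$ of \cite{Mer}.

\section{Algebraicity of the Eisenstein series}\label{eis}

Let $\oo$ be the ring of rationals with denominator prime to $N$. Suppose that $R\in S_{2n}(\oo)$ has its diagonal in $2\oo$, and write $R=c^{-1}d$ with $(c,d)$ a coprime symmetric pair. Then $\nu(R):=\|c\|$ is prime to $N$. As $cd^T=cRc^T$ has even diagonal, $(c\ d)$ is the bottom row of some $\xi\in\Gamma^\theta$, and we say that $\xi$ \emph{belongs} to $R$. If $\vartheta(R)$ is the mean of the periodic function $e(-x^TRx/2)$ on $\Z^{2n}$, then
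\begin{equation}\label{h}
h_\xi(Z)^{-1}=\vartheta(R)\,|-i(Z+R)|^{-1/2}.
\end{equation}
Indeed this holds with some constant in place of $\vartheta(R)$, and for $Z=-R+itI_{2n}$ with $t\to0$ we have $\theta(\xi Z)\to1$ and $t^n\theta(Z)\to\vartheta(R)$.

Let $\kappa>n+\frac12$ be a half-integral weight, let $\eta$ be a character modulo $N$ with $\eta(-1)=(-1)^{[\kappa]}$, and put $u=\frac{s-\kappa}2$. Define
\begin{align*}
a_\eta(R,s)&=\vartheta(R)\,\eta(\nu(R))\,\nu(R)^{\frac12-s},\\
\cE_\eta(Z,s)&=\Lambda_\eta(s)\sum_{R\in S_{2n}(N\oo)}a_\eta(R,s)\,|-i(Z+R)|^{-\kappa}\,|Y|^u\,\|Z+R\|^{-2u}.
\end{align*}
By \eqref{h} the last sum is $\pm\sum_\gamma\eta(|d_\gamma|)\,|Y|^u\|_\kappa\gamma\iota$, where $\gamma$ runs over $\Gamma[2,N]\leq Sp_{2n}(\Z)$ modulo its subgroup $c_\gamma=0$. So $\cE_\eta$ is, up to sign, the transform by $\iota$ of Shimura's normalised Siegel Eisenstein series of degree $2n$, at his variable $s/2$.

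\begin{theorem}[Shimura]\label{eisfacts}
\begin{enumerate}[(i)]
\item For $\Re(s)$ large, $\cE_\eta$ converges absolutely and has a slowly increasing majorant. It continues meromorphically in $s$. Away from the poles, it and its derivatives in $Z$ are slowly increasing, locally uniformly in $s$.
\item If $m=\kappa-2r$ with $r\in\Z$ and $0\leq r\leq\kappa-n-\frac12$, then $\cE_\eta$ is finite at $s=m$ and $\cE_\eta(\cdot,m)\in\cN_\kappa^{2n}$.
\item For $\tau>0$ in the lattice dual to $S_{2n}(N\Z)$, the series
\[
b_\eta(\tau,s)=\Lambda_\eta(s)\sum_{R\in S_{2n}(N\oo)/S_{2n}(N\Z)}a_\eta(R,s)\,e(\tr(\tau R))
\]
is a polynomial in finitely many of the $\eta(p)p^{\frac12-s}$, with rational coefficients independent of $\eta$.
\item For $\tau>0$, the integral $\Xi(a,u)=\int_{S_{2n}(\mathbb R)}|Y-iX|^{-a}|Y+iX|^{-u}e(-\tr(\tau X))\,dX$ extends to an entire function of $(a,u)$. For $\Re(u)$ large it equals
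\[
\frac{2^{-n(2n-1)}(2\pi)^{2n(a+u)}}{\Gamma_{2n}(a)\Gamma_{2n}(u)}\int_{V>0}|V+\tau|^{a-n-\frac12}|V|^{u-n-\frac12}e^{-2\pi\tr((2V+\tau)Y)}\,dV.
\]
\end{enumerate}
\end{theorem}

Part (i) belongs to the general theory of Eisenstein series; see \cite[\S16]{Sh00} and \cite[Chapters II and IV]{MW}. Part (ii) is contained in \cite[Theorem 17.12]{Sh00}, whose exceptions require level one or an integral $m$. Part (iii) is \cite[Theorem 16.2, Proposition 16.10]{Sh00}; no Dirichlet $L$-function survives in it because the degree is even and the weight half-integral. Part (iv) is from \cite[\S\S1, 3]{Sh82}.

\begin{proposition}\label{eisalg}
For $m$ as in Theorem \ref{eisfacts}(ii), the form $\pi^{-n(\kappa+m-n)}\cE_\eta(\cdot,m)$ is equivariant.
\end{proposition}

The next lemma reduces this to the calculation of one number for each $\tau>0$.

\begin{lemma}\label{singular}
Let $F\in\cN_\kappa^l$ with $\kappa>\frac{l-1}2$. If $P_\tau(0)=0$ in \eqref{expansion} for all $\tau>0$, then $F=0$.
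\end{lemma}

\begin{proof}
Write $F(Z)=\Phi(Z,(Z-\bar Z)^{-1})$, with $\Phi$ holomorphic in the first argument and polynomial in the second, and put $F_0(Z)=\Phi(Z,0)=\sum P_\tau(0)e(\tr(\tau Z))$. Let $\gamma$ fix $F$ and put $J=c_\gamma Z+d_\gamma$. Replacing $Z$ by $\gamma Z$ replaces $U=(Z-\bar Z)^{-1}$ by $JUJ^T-Jc_\gamma^T$, which vanishes at $U=J^{-1}c_\gamma$. The transformation law of $F$ is a polynomial identity in $U$, so it gives
\[
(F_0\|_\kappa\gamma)(Z)=\Phi(Z,J^{-1}c_\gamma).
\]
For fixed $Z$ the matrices $J^{-1}c_\gamma$ are Zariski dense in $S_l(\C)$, because congruence subgroups are Zariski dense in $Sp_l$. Hence, in any weight, $F_0=0$ implies $F=0$.

Put $a=\kappa-\frac{l-1}2>0$. The Maass derivative $\Delta F=|Y|^{-a}|\partial|(|Y|^aF)$ is nearly holomorphic of weight $\kappa+2$; see \cite[\S19]{Ma}. A derivative that falls on a function of $Y$ raises the degree in $Y^{-1}$. So $(\Delta F)_0=|\partial|F_0$, which is zero by hypothesis. Thus $\Delta F=0$, that is,
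\[
|\partial_Y-4\pi\tau|\,\big(|Y|^aP_\tau((\pi Y)^{-1})\big)=0\qquad\text{for all }\tau\geq0.
\]
After a real linear change of variables, $\tau=\diag[I_{l-j},0]$. Let $I$ be the set of the last $j$ indices. The component of highest degree in $Y$ on the left is $(-4\pi)^{l-j}P_\tau(0)\,|(\partial_Y)_{II}|\,|Y|^a$. Since $\beta_j(a)\neq0$, \eqref{cayley} forces $P_\tau(0)=0$. So $F_0=0$ and $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eisalg}]
Let $\tau>0$. By Poisson summation, the coefficient of $e(\tr(\tau X))$ in $\cE_\eta$ is
\[
N^{-n(2n+1)}\,b_\eta(\tau,s)\,|Y|^u\,\Xi(\kappa+u,u).
\]
At $s=m$ we need $\Xi(a,-r)$ with $a=\kappa-r$. Fix this $a$ and let $u$ vary. As $a-n-\frac12$ is a non-negative integer, $|V+\tau|^{a-n-\frac12}$ is a polynomial in $V$. Differentiate
\[
\int_{V>0}|V|^{u-n-\frac12}e^{-4\pi\tr(VY)}dV=\Gamma_{2n}(u)\,|4\pi Y|^{-u}
\]
with respect to $Y$. This shows that inserting a monomial of degree $j$ in $V$ multiplies the integral by a homogeneous polynomial of degree $j$ in $Y^{-1}$, whose coefficients are polynomials in $u$. We may therefore put $u=-r$, and only $j=0$ contributes to the constant term:
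\[
P_\tau(0)=N^{-n(2n+1)}\,2^{2nr-n(2n-1)}\,\frac{(2\pi)^{2na}}{\Gamma_{2n}(a)}\,|\tau|^{a-n-\frac12}\,b_\eta(\tau,m).
\]
Here $2na=n(\kappa+m)$ is an integer and $\Gamma_{2n}(a)\in\pi^{n^2}\Q^\times$. Also $b_\eta(\tau,m)$ is equivariant, because $\frac12-m\in\Z$. So Lemma \ref{singular} applies to the difference of $(\pi^{-n(\kappa+m-n)}\cE_\eta(\cdot,m))^\sigma$ and $\pi^{-n(\kappa+m-n)}\cE_{\eta^\sigma}(\cdot,m)$.
\end{proof}

\section{An integral expression for the standard $L$-function}\label{int}

Write $v=\Im(w)$. If $\varphi$ is holomorphic on $\HH_n$, $|v|^{k/2}\varphi(w)$ is bounded and $\Re(u)$ is large, then the classical reproducing formula reads
\begin{equation}\label{hua}
\int_{\HH_n}\varphi(-\bar w)\,|-i(w+z)|^{-k}\left(\frac{|v|\,|\Im(z)|}{\|w+z\|^2}\right)^u|v|^k\,d^\times w=H(u)\varphi(z),
\end{equation}
where
\[
H(u)=2^{\frac{n(n+3)}2-nk-2nu}\,\pi^{\frac{n(n+1)}2}\,\frac{\Gamma_n(k+u-\frac{n+1}2)}{\Gamma_n(k+u)}.
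\]
It is the mean value property in the bounded model combined with Hua's integral, and it does not require $k$ to be an integer; see \cite{Hua} and compare \cite{Boe}. Put $c_0=2H(0)/\Vol(\Gamma\backslash\HH_n)$, which is finite and non-zero.

\begin{proposition}\label{kernel}
Suppose that the modulus of $\chi$ divides $N$, and let $m\in\Omega_\chi$. Then $\bL(s,\chi)$ continues meromorphically and is finite at $s=m$. Moreover there is a function $K=K_{m,\psi,\chi}\in\cN_k^n\otimes\cN_k^n$ with the following properties.
\begin{enumerate}[(i)]
\item $K$ is equivariant.
\item $\langle K(z,\cdot),g^*\rangle=c_0\,\varpi(m,\chi)^{-1}(\bL(m,\chi)g)(z)$ for all $g\in\cS_k(\Gamma,\psi)$.
\item For all $h\in\cS_k(\Gamma,\psi)$, the function $w\mapsto\langle K(\cdot,w),h\rangle$ lies in $\cS_k(\Gamma',\psi)$.
\end{enumerate}
\end{proposition}

To construct $K$, take $\eta=\psi\chi$, $\kappa=k-\mu$ and $u=\frac{s-\kappa}2$, and let
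\[
\cR=\left\{R=\begin{pmatrix}R_1&R_0\\R_0^T&R_2\end{pmatrix}\ \middle|\ R_1\in S_n(B\oo),\ R_0\in M_n(\oo),\ R_2\in S_n(C\oo)\right\}.
\]
With $Z=\diag[z,w]$ and $0^0=1$, put
\begin{align*}
t_R(z,w)&=\chi(|R_0|)\,|R_0|^\mu\,a_\eta(R,s)\,|-i(Z+R)|^{-k}\,|Y|^u\,\|Z+R\|^{-2u},\\
\cK(z,w;s)&=\Lambda_\eta(s)\sum_{R\in\cR}t_R(z,w).
\end{align*}
Let the subscript $0$ always denote the upper right block. For any $Z\in\HH_{2n}$, Jacobi's formula for minors gives $|(Z^{-1})_0|=|Z_0|/|-iZ|$. Hence, by \eqref{cayley},
\begin{equation}\label{KE}
\cK(z,w;s)=\beta_n(-\kappa-u)^{-\mu}\sum_{Q}\chi(|Q_0|)\,\Big(|Y|^u\,|\partial_0|^\mu\big(|Y|^{-u}\cE_\eta\big)\Big)(\diag[z,w]+Q,s),
\end{equation}
where $Q$ runs over the integral matrices in $\cR$ modulo $N$. So $\cK$ inherits the continuation and growth of $\cE_\eta$. For $\Re(s)$ large it also has a slowly increasing majorant, since the entries of $(Z+R)^{-1}$ are bounded by $\tr(Y^{-1})$.

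Embed $\Gamma\times\Gamma'$ in the theta group of degree $2n$ so that it acts on $\diag[z,w]$ componentwise. On row vectors $(x_1,x_2,y_1,y_2)\in(\Q^n)^4$, the group $\Gamma$ moves $(x_1,y_1)$ and $\Gamma'$ moves $(x_2,y_2)$. The embedding respects factors of automorphy, as $\theta(\diag[z,w])=\theta(z)\theta(w)$. We identify $R$ with the row space $W_R$ of $(I_{2n}\ R)$, and write $R\cdot\gamma$ for the resulting right action.

\begin{lemma}\label{modular}
The group $\Gamma\times\Gamma'$ preserves $\cR$. For $\gamma$ in either factor, acting on its own variable, $t_{R\cdot\gamma}=\psi(|a_\gamma|)\,t_R\|_k\gamma$.
\end{lemma}

\begin{proof}
By symmetry we may take $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. The matrix $a'=a+R_1c$ is congruent to $a$ modulo $N$, so it lies in $GL_n(\oo)$. The three blocks of $R\cdot\gamma$ are
\[
a'^{-1}(b+R_1d),\qquad a'^{-1}R_0,\qquad R_2-R_0^Tc\,a'^{-1}R_0,
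\]
whence $R\cdot\gamma\in\cR$. Let $\xi$ belong to $R$ and put $D=|c_\xi||R_0|$. By \eqref{h},
\begin{equation}\label{tR}
t_R=(-1)^{n[k]}\,\psi(|c_\xi|)\,\chi(D)\,D^\mu\,\big(|Y|^u\|_k\xi\big)(\diag[z,w]),
\end{equation}
and the definition of $\mu$ makes this valid for either sign of $|c_\xi|$. Now $\xi\gamma$ belongs to $R\cdot\gamma$, and $|c_{\xi\gamma}|=|c_\xi||a'|$. So $D$ is unchanged and the formula follows.
\end{proof}

\begin{lemma}\label{unfold}
For $g\in\cS_k(\Gamma,\psi)$ and $\Re(s)$ large,
\[
\langle\cK(z,\cdot\,;s),g^*\rangle=c_0\,\frac{H(u)}{H(0)}\,(\bL(s,\chi)g)(z).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{modular} we can unfold the integral over $\Gamma'\backslash\HH_n$ one $\Gamma'$-orbit of $\cR$ at a time.

Suppose first that $|R_0|=0$. Then $U=W_R\cap\{x_1=y_1=0\}$ is an isotropic space of dimension $j>0$. Conjugate by an element of $Sp_n(\Z)$, acting on $w$, so that $U$ is spanned by the last $j$ coordinate vectors of $y_2$. As $W_R$ is isotropic, the last $j$ columns of $c_\xi$ now vanish. By \eqref{tR}, $t_R$ is then invariant under real translations of the lower right $j\times j$ block of $w$. The stabiliser of $W_R$ preserves $U$, so it normalises this group of translations, and it contains a lattice in it. A cusp form has mean zero over the resulting tori, since its Fourier indices are positive definite. So the orbit contributes nothing.

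If $|R_0|\neq0$, then $W_R$ is the graph $(x_1,y_1)=(y_2,x_2)\alpha(R)$ of
\[
\alpha(R)=\begin{pmatrix}1&0\\-R_2&1\end{pmatrix}\begin{pmatrix}R_0^{-1}&0\\0&R_0^T\end{pmatrix}\begin{pmatrix}1&R_1\\0&1\end{pmatrix}\in Sp_n(\Q).
\]
On these matrices $\Gamma$ acts by right multiplication, while $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma'$ acts as left multiplication by $\left(\begin{smallmatrix}d&c\\b&a\end{smallmatrix}\right)^{-1}\in\Gamma$. At each prime $p$, the matrix $\alpha(R)$ lies in the local double coset of some $\alpha_q$. For $p\mid N$ this follows from the displayed factorisation and the elementary divisors of $R_0$, and for $p\nmid N$ it is the Cartan decomposition. By strong approximation, $\alpha(R)\in\Gamma\alpha_q\Gamma$ for a unique $q$. Conversely, $\alpha_q=\alpha(R^q)$ with $R^q=\left(\begin{smallmatrix}0&q\\q&0\end{smallmatrix}\right)\in\cR$. Thus the remaining $\Gamma'$-orbits are free, and they are represented by the $R^q\cdot\gamma$ with $\gamma$ as in the definition of $T_q$.

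Put $z'=-qz^{-1}q$. We have $a_\eta(R^q,s)=1$ and $|-i(Z+R^q)|=|-iz|\,|-i(w+z')|$. The branches of the powers agree, as one sees for imaginary $z$ and $w$. Hence
\[
t_{R^q}=\chi(|q|)\,|q|^{\mu-2u}\,|-iz|^{-k}\,|-i(w+z')|^{-k}\left(\frac{|v|\,|\Im(z')|}{\|w+z'\|^2}\right)^u.
\]
Also $\overline{g^*(w)}=\varphi(-\bar w)$ with $\varphi(w)=|-iw|^{-k}g(-w^{-1})$. So \eqref{hua} gives
\[
\int_{\HH_n}t_{R^q}(z,w)\,\overline{g^*(w)}\,|v|^k\,d^\times w=H(u)\,\chi(|q|)\,|q|^{-s}\cdot|q|^{-k}g(q^{-1}zq^{-1}).
\]
By Lemma \ref{modular}, summing over $\gamma$ turns the right side into $H(u)\chi(|q|)|q|^{-s}T_qg$. Each free orbit unfolds to twice the integral over $\HH_n$, because $-1$ acts trivially there. Since $\Gamma$ and $\Gamma'$ have the same covolume, summing over $q$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Write $m=\kappa-2r$. Since $\kappa-r\geq n+\frac12$, both $\beta_n(r-\kappa)$ and $H(-r)/H(0)$ are non-zero rationals. By \eqref{KE} and Theorem \ref{eisfacts} we may define
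\[
K(z,w)=\frac{H(0)}{H(-r)}\,\varpi(m,\chi)^{-1}\,\cK(z,w;m).
\]
In each variable, $K$ is a nearly holomorphic modular form of fixed level and bounded degree. So $K\in\cN^n_k\otimes\cN^n_k$. Continuing Lemma \ref{unfold} in $s$ gives (ii) and the assertions about $\bL(s,\chi)$.

Interchanging $z$ and $w$ turns $K$ into the kernel for $\Gamma'$ in place of $\Gamma$. Hence (iii) follows from (ii) for $\Gamma'$, applied to $g=h^*$.

For (i), apply the operations in \eqref{KE} to the equivariant form of Proposition \ref{eisalg}. On the term of \eqref{expansion} with index $\tau$, the matrix $(\pi i)^{-1}\partial$ acts as $2\tau-\frac12\partial_{\pi Y}$. So the differential operator, divided by $(\pi i)^{n\mu}$, commutes with $\sigma$. The sum over $Q$ multiplies that term by $\sum_Q\chi(|Q_0|)e(\tr(\tau Q))$. With $t$ as in \eqref{gauss}, the substitution $Q\mapsto t^{-1}Q$ gives
\[
\Big(\sum_Q\chi(|Q_0|)e(\tr(\tau Q))\Big)^\sigma=\chi^\sigma(t)^{-n}\sum_Q\chi^\sigma(|Q_0|)e(\tr(\tau Q)),
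\]
so this factor becomes equivariant on division by $G(\chi)^n$. Finally, restriction to $\diag[z,w]$ commutes with $\sigma$, as only finitely many $\tau\geq0$ have given diagonal blocks. In all we have divided by $\pi^{n(\kappa+m-n)}(\pi i)^{n\mu}G(\chi)^n=\varpi(m,\chi)$.
\end{proof}

\section{Special values}\label{values}

For an eigenform $f$ put $A(m,f,\chi)=L_\psi(m,f,\chi)/\varpi(m,\chi)$.

\begin{theorem}\label{main}
Let $f\in\cS_k(\Gamma,\psi)$ be an eigenform of half-integral weight $k>\frac{3n}2+1+\eps$. Let $\chi$ be any Dirichlet character and let $m\in\Omega_\chi$. Then $L_\psi(s,f,\chi)$ is finite at $s=m$, and for all $\sigma\in\Aut(\C)$
\[
\left(\frac{A(m,f,\chi)}{A(k-\eps,f,\one)}\right)^\sigma=\frac{A(m,f^\sigma,\chi^\sigma)}{A(k-\eps,f^\sigma,\one)}.
\]
\end{theorem}

For a cusp form $g$, let $\ell_g$ be the functional $c_0^{-1}\langle\,\cdot\,,g^*\rangle$ on $\cN^n_k$. It depends linearly on $g$, and Proposition \ref{kernel}(ii) says that
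\begin{equation}\label{lg}
(1\otimes\ell_g)K=\varpi(m,\chi)^{-1}\bL(m,\chi)g.
\end{equation}

\begin{lemma}\label{key}
Let $K$ be as in Proposition \ref{kernel} and let $\ell$ be any linear functional on $\cN_k^n$. Let $g\in\cS_k(\Gamma,\psi)$ be the unique form such that $\ell=\ell_g$ on $\cS_k(\Gamma',\psi)$. If $(1\otimes\ell)K\in\cS_k(\Gamma,\psi)$, then $(1\otimes\ell)K=(1\otimes\ell_g)K$.
\end{lemma}

\begin{proof}
The difference $h=(1\otimes(\ell-\ell_g))K$ lies in $\cS_k(\Gamma,\psi)$. As $K$ is a finite sum of products,
\[
\langle h,h\rangle=(\ell-\ell_g)\big(w\mapsto\langle K(\cdot,w),h\rangle\big),
\]
and this is zero by Proposition \ref{kernel}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma$ and a positive integer $M$. We treat all $\chi$ modulo $M$ together, and denote the principal one by $\chi_0$. Replace $(B,C)$ by $(BM,CM)$. This changes the group only at the primes dividing $M$, so by strong approximation it does not affect the $T_q$ with $|q|$ prime to $M$. Hence $f$ and $f^\sigma$ remain eigenvectors of each $\bL(s,\chi)$, with their original $L$-functions as eigenvalues. Proposition \ref{kernel} now applies, and it gives the finiteness.

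By \eqref{lg}, $(1\otimes\ell_f)K_{m,\psi,\chi}=A(m,f,\chi)f$. Apply $\sigma$ and use Proposition \ref{kernel}(i). This gives
\[
(1\otimes\ell)K_{m,\psi^\sigma,\chi^\sigma}=A(m,f,\chi)^\sigma f^\sigma,\qquad\text{where }\ell(F):=\ell_f(F^{\sigma^{-1}})^\sigma.
\]
The functional $\ell$ is $\C$-linear, and the right side lies in $\cS_k(\Gamma,\psi^\sigma)$. So Lemma \ref{key} provides a form $g\in\cS_k(\Gamma,\psi^\sigma)$, independent of $m$ and $\chi$, such that
\begin{equation}\label{conj}
\varpi(m,\chi^\sigma)^{-1}\,\bL(m,\chi^\sigma)\,g=A(m,f,\chi)^\sigma f^\sigma.
\end{equation}
Since the $T(a)$ commute, the eigenvalues of $\bL(k-\eps,\chi_0)$ are $L$-values of eigenforms at $k-\eps$. By Theorem \ref{hecke}(iii) this operator is invertible. As $f^\sigma$ is one of its eigenvectors, \eqref{conj} gives $g=\lambda f^\sigma$ for some $\lambda\in\C$. Substituting this back into \eqref{conj}, we obtain
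\begin{equation}\label{ratio}
A(m,f,\chi)^\sigma=\lambda\,A(m,f^\sigma,\chi^\sigma)\qquad\text{for all $\chi$ modulo $M$ and all }m\in\Omega_\chi.
\end{equation}

The non-zero number $A(k-\eps,f,\chi_0)/A(k-\eps,f,\one)$ is a product, over $p\mid M$, of reciprocal Euler factors. By Theorem \ref{hecke}(i) and (ii), each is a polynomial in $p^{\frac12-s}$ with equivariant coefficients, so its value at $s=k-\eps$ is equivariant. Therefore \eqref{ratio} also holds for the pair $(k-\eps,\one)$, and dividing eliminates $\lambda$.
\end{proof}

We now pass to the normalisation of \cite{Mer}. Let $\delta\in\{0,1\}$ be the parity of $n$. For a rational $\tau>0$ of size $n$, let $\rho_\tau$ be the character of $\Q(i^{[n/2]}\sqrt{|2\tau|})$. The periods $\omega_\delta(m,\varphi)$ defined in \cite[\S4]{Mer} have the following shape. For odd $n$ they are $i^jG(\varphi)^n$ or $i^jG(\varphi)G(\varphi^{n-1})$ with $j\in\Z$. For even $n$ they are $\pm i^{n/2}\zeta_8G(\varphi\zeta)^n$, with a fixed eighth root of unity $\zeta_8$ and a fixed quadratic character $\zeta$. The exponent $j$ and the sign do not depend on $\varphi$. Put
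\begin{align*}
\mu_f&=2^{\frac\delta2}\,\pi^{-n(2k-\eps-n)}\,i^{-n[n/2]}\,\omega_\delta(k-\eps,\psi)^{-1}\,L_\psi(k-\eps,f,\one),\\
Z_\psi(m,f,\chi)&=|\tau|^{\frac\delta2}\,\pi^{-n(k+m-n)}\,\mu_f^{-1}\,\omega_\delta(m,\psi\chi\rho_\tau)^{-1}\,L_\psi(m,f,\chi).
\end{align*}
The constant $\mu_f$ is denoted by $\mu(\Lambda,k,\psi)$ in \cite{Mer}.

\begin{corollary}\label{mercuri}
Under the hypotheses of Theorem \ref{main},
\[
Z_\psi(m,f,\chi)^\sigma=Z_{\psi^\sigma}(m,f^\sigma,\chi^\sigma)\qquad\text{for all }\sigma\in\Aut(\C/\Q(i^n)).
\]
In particular $Z_\psi(m,f,\chi)\in\Q(f,\chi,i^n)$.
\end{corollary}

\begin{proof}
The quotient of $Z_\psi(m,f,\chi)$ by the ratio in Theorem \ref{main} is
\[
i^{n(\mu-\eps+[n/2])}\left(\frac{|\tau|}2\right)^{\frac\delta2}\frac{G(\chi)^n\,\omega_\delta(k-\eps,\psi)}{\omega_\delta(m,\psi\chi\rho_\tau)}.
\]
By \eqref{gauss}, the Gauss sums contribute $G(\rho_\tau)^{-n}$ times an equivariant number. For even $n$ we have $G(\rho_\tau)^n\in\Q$, and the roots of unity cancel up to sign. For odd $n$ we have $G(\rho_\tau)^n\in i^{[n/2]}(|\tau|/2)^{1/2}\Q$, so that only a rational multiple of an integral power of $i$ remains. For the last assertion, note that $f^\sigma=f$ forces $\psi^\sigma=\psi$.
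\end{proof}

The field $\mathscr L=\Q(\Lambda_{k,\psi},G(\psi),\zeta_\star)$ of \cite{Mer} contains the constant $h_\iota(z)^2/|z|=(-i)^n$, which is the value of $\zeta_\star$ at the cusp $\iota$. So the corollary contains \cite[Theorem 7.7]{Mer}, read as follows.

\begin{remark}\label{slips}
The arXiv text of \cite{Mer} has the complex conjugate characters inside $\omega_\delta$, and it has $i^{-n^2/2}$ where we have $i^{-n[n/2]}$. We regard both as slips. The first comes from moving $\omega_\delta$ through the antilinear variable of the Petersson product without conjugating it. Up to an equivariant factor it multiplies $Z_\psi$ by $G(\chi)^{2n}$, which is not equivariant for general $\chi$. The second has no effect for even $n$, and for odd $n$ it multiplies $Z_\psi$ by a primitive eighth root of unity.
\end{remark}

\section{Algebraicity of the inner product}\label{inner}

In \cite[Theorem 7.6]{Mer} the reference value is first shown to be a period for Petersson products. We have had no need of this, but it can be read off from the proof above. Put
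\[
\Pi_f=2^{\frac n2}\,i^{n[k]}\,G(\psi)^{-n}\,A(k-\eps,f,\one),
\]
which is $\mu_f$ up to a root of unity and an equivariant factor.

\begin{proposition}
Let $f$ be as in Theorem \ref{main}, and let $g\in\cS_k(\Gamma[BM,CM],\psi)$ for some $M\geq1$. Then, for all $\sigma\in\Aut(\C)$,
\[
\left(\frac{\langle f,g\rangle}{\Pi_f}\right)^\sigma=\frac{\langle f^\sigma,g^{\rho\sigma\rho}\rangle}{\Pi_{f^\sigma}}.
\]
\end{proposition}

\begin{proof}
Replace $(B,C)$ by $(BM,CM)$. We showed that $\ell=\lambda\ell_{f^\sigma}$ on $\cS_k(\Gamma',\psi^\sigma)$, where $\lambda=A(k-\eps,f,\one)^\sigma/A(k-\eps,f^\sigma,\one)$. In other words, $\ell_f(F)/A(k-\eps,f,\one)$ is equivariant in $f$ and $F\in\cS_k(\Gamma',\psi)$.

If $E$ is a form of integral weight on $\Gamma$, then $(E\|\iota)^\sigma=E^\sigma\|\gamma\iota$, where $\gamma\equiv\diag[tI_n,t^{-1}I_n]\pmod N$ and $t$ is as in \eqref{gauss}; see \cite[Lemma 10.5]{Sh00}. So $G(\varphi)^{-n}E\|\iota$ is equivariant when $E$ has character $\varphi$. Take $E=\theta g^\rho$, for which $\varphi=\bar\psi\left(\frac{-4}{\cdot}\right)$ and $E\|\iota=(-i)^n\theta\cdot(g^\rho\|_k\iota)$. As the Gauss sum of $\left(\frac{-4}{\cdot}\right)$ is $2i$, the form $F=G(\psi)^ng^\rho\|_k\iota$ is equivariant in $g^\rho$ and $\psi$. By \eqref{star},
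\[
\ell_f(F)=c_0^{-1}\,i^{-n[k]}\,G(\psi)^n\,\langle f,g\rangle.
\]
Finally $\Vol(\Gamma\backslash\HH_n)\in\pi^{n(n+1)/2}\Q^\times$ by Siegel's volume formula, and $\Gamma_n(k-\frac{n+1}2)/\Gamma_n(k)\in\Q^\times$. Hence $c_0\in2^{n/2}\Q^\times$, and the result follows.
\end{proof}

\end{document}
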